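\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{im}}\nolimits}

\title{Monotonicity of scalar curvature and the existence of homogeneous metrics with prescribed Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M=G/H$ be a compact homogeneous space and $T$ a $G$-invariant metric on~$M$. A theorem of Pulemotov gives a condition under which the scalar curvature has a global maximum among the invariant metrics $g$ with $\tr_gT=1$, so that the equation $\Ric g=cT$ has a solution. We give a short, self-contained proof of this theorem, with no assumption on the isotropy representation. The boundary estimates of the earlier proofs are replaced by one consequence of Schur's inequality: adding a positive multiple of the identity to the inverse of an invariant metric does not decrease its scalar curvature.
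\end{abstract}

\section{Introduction}\label{sec_intro}

The prescribed Ricci curvature problem asks which symmetric tensor fields are, up to a constant factor, Ricci tensors of Riemannian metrics. Its study goes back to DeTurck and Hamilton. The survey~\cite{BP21} covers its history and its homogeneous version, which is our subject.

Let $G$ be a compact connected Lie group, $H<G$ a closed connected subgroup, and $\mathcal M$ the set of $G$-invariant metrics on $M=G/H$. Given $T\in\mathcal M$, one looks for $g\in\mathcal M$ and $c>0$ with
\begin{align}\label{eq_PRC}
\Ric g=cT.
\end{align}
Pulemotov observed in~\cite{AP16} that this is the Euler--Lagrange equation of the scalar curvature $S$ on
\begin{align*}
\mathcal M_T=\{g\in\mathcal M\,|\,\tr_gT=1\}.
\end{align*}
The functional $S$ is bounded above on~$\mathcal M_T$, but a maximising sequence may degenerate. Whether it does is governed by the Lie subalgebras lying between those of $H$ and~$G$.

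A first general criterion for the existence of a maximum in the presence of such subalgebras was found by Gould and Pulemotov~\cite{GP17}. The result we are concerned with is~\cite[Theorem~3.3]{AP20}, which produces a maximum from one inequality for a so-called $T$-apical subalgebra. Its proof adapts the estimates behind~\cite[Lemma~2.28]{GP17} and needs a hypothesis on the isotropy representation. Pulemotov and Ziller~\cite{PZ21} later removed that hypothesis and weakened the inequality. Theirs is the closest work to ours and the simplest earlier proof we know. They parametrise the metrics diagonal in a given decomposition of the isotropy representation by a simplex, estimate $S$ near each stratum of its boundary, compare adjacent strata, and then extend the estimates to varying decompositions.

In both proofs, the main task is to control $S$ along \emph{every} way of approaching a degenerate metric. We avoid this task. Write $P$ for the inverse of a metric, viewed as an operator by means of a bi-invariant metric on~$G$, and $I$ for the identity. Lemma~\ref{lem_mono} says that
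\begin{align}\label{eq_mono_intro}
S(P)\le S(P+tI),\qquad t\ge0.
\end{align}
If a maximising sequence $P_\nu$ converges to a possibly singular operator $P$, then $P_\nu+tI$ converges to the non-singular operator $P+tI$, where $S$ is continuous. Hence $\sup_{\mathcal M_T}S\le S(P+tI)$ for all $t>0$. Only one ray remains to be examined, and $S$ is explicit on it. No decomposition into irreducible summands is made, so equivalent summands and continuous families of subalgebras need no attention.

The ray $P+tI$ is the Cheeger deformation~\cite{JC73} for the action of $G$ on~$M$. Up to scaling, it is the inverse-linear path used in~\cite{HT07,ST08} to study non-negative sectional curvature. We have not found~\eqref{eq_mono_intro}, which needs no curvature assumption, in the literature. Our other ingredients are known. The passage to inverse metrics is taken from~\cite{PZ21}, and the test metrics are those of~\cite{AP20}. The way in which a lower bound on $S$ produces a subalgebra goes back to Wang and Ziller~\cite{WZ86}.

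Section~\ref{sec_prelim} fixes the notation. Section~\ref{sec_results} states and proves the existence theorem. It also derives from~\eqref{eq_mono_intro} the existence of $T$-apical subalgebras and explains how to recover the refinement in~\cite{PZ21}. The only facts about curvature that we quote are two textbook formulas from~\cite{AB87}, one for the scalar curvature of a homogeneous metric and one for the first variation of scalar curvature.

\section{Preliminaries}\label{sec_prelim}

Let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras of $G$ and~$H$, and let $B$ be the Killing form of~$\mathfrak g$. Fix an $\Ad(G)$-invariant scalar product $Q$ on~$\mathfrak g$. The symbols $\oplus$ and $\ominus$ denote $Q$-orthogonal sums and complements. We identify the tangent space of $M$ at $H$ with $\mathfrak m=\mathfrak g\ominus\mathfrak h$. For a subspace $\mathfrak u\subset\mathfrak m$, we write $\pi_{\mathfrak u}:\mathfrak m\to\mathfrak m$ for the $Q$-orthogonal projection onto~$\mathfrak u$, and we set $I=\pi_{\mathfrak m}$.

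\subsection{Structure constants in an orthonormal basis}

Given a $Q$-orthonormal basis $(e_i)$ of~$\mathfrak m$, put
\begin{align*}
b_i=-B(e_i,e_i),\qquad [ijk]=Q([e_i,e_j],e_k)^2.
\end{align*}
Our indices thus label vectors rather than isotropy summands. The operators $\ad e_i$ are skew-symmetric on~$\mathfrak g$. Therefore, $[ijk]$ is symmetric in its three indices, and $b_i$ is the sum of the squares of the matrix entries of $\ad e_i$. In particular,
\begin{align}\label{eq_b_bound}
b_i\ge\sum_{j,k}[ijk].
\end{align}
If $\mathfrak u$ is spanned by some of the~$e_i$, then $\langle\mathfrak u\mathfrak u\mathfrak u\rangle$ denotes the sum of $[ijk]$ over all $e_i,e_j,e_k\in\mathfrak u$. It is the squared norm of the tensor $\mathfrak u\times\mathfrak u\ni(X,Y)\mapsto[X,Y]_{\mathfrak u}$, the subscript meaning the $\mathfrak u$-component, so it depends only on~$\mathfrak u$.

\subsection{Scalar curvature as a function of the inverse metric}

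Let $\mathcal P$ be the closed cone of $Q$-symmetric positive-semidefinite operators on $\mathfrak m$ that commute with~$\Ad(H)$. We identify $g\in\mathcal M$ with the invertible $P\in\mathcal P$ such that $g(X,Y)=Q(P^{-1}X,Y)$. The functional $S$ is continuous on the set of invertible elements of~$\mathcal P$. According to~\cite[Corollary~7.39]{AB87},
\begin{align*}
S(g)=-\frac12\sum_iB(X_i,X_i)-\frac14\sum_{i,j}\big|[X_i,X_j]_{\mathfrak m}\big|_g^2
\end{align*}
for any $g$-orthonormal basis $(X_i)$ of~$\mathfrak m$. Choose $(e_i)$ so that $Pe_i=p_ie_i$ and take $X_i=\sqrt{p_i}\,e_i$. This gives
\begin{align}\label{eq_S}
S(P)=\frac12\sum_ib_ip_i-\frac14\sum_{i,j,k}[ijk]\frac{p_ip_j}{p_k}.
\end{align}

Call a Lie subalgebra $\mathfrak k$ \emph{intermediate} if $\mathfrak h\subsetneq\mathfrak k\subsetneq\mathfrak g$. For such $\mathfrak k$, denote
\begin{align*}
\mathfrak n=\mathfrak k\ominus\mathfrak h,\qquad \mathfrak l=\mathfrak g\ominus\mathfrak k,\qquad \beta(\mathfrak k)=-\frac12\tr_QB|_{\mathfrak l}-\frac14\langle\mathfrak l\mathfrak l\mathfrak l\rangle.
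\end{align*}
The spaces $\mathfrak n$ and $\mathfrak l$ are $\Ad(H)$-invariant because $H$ is connected. As above, $\Ad(H)$-invariant scalar products $h$ on $\mathfrak n$ correspond to operators $A\in\mathcal P$ with image $\im A=\mathfrak n$, via $h(X,Y)=Q((A|_{\mathfrak n})^{-1}X,Y)$. Choose $(e_i)$ so that $Ae_i=p_ie_i$. Let $J$ be the set of $i$ with $p_i>0$, and let $J^c$ be its complement. Define
\begin{align}\label{eq_hatS}
\hat S(A)=\frac12\sum_{i\in J}b_ip_i-\frac12\sum_{i\in J}\sum_{j,k\in J^c}[ijk]p_i-\frac14\sum_{i,j,k\in J}[ijk]\frac{p_ip_j}{p_k}.
\end{align}
This is the functional $\hat S(h)$ of~\cite[Subsection~2.2]{AP20}. The three sums are the trace and the two squared tensor norms in the definition given there, so they do not depend on the eigenbasis.

\subsection{The constraint and apical subalgebras}

Fix $T\in\mathcal M$ and define a linear function on $\mathcal P$ by
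\begin{align*}
\tau(P)=\sum_iT(Pe_i,e_i).
\end{align*}
In the notation above, $\tau(P)=\tr_gT$, $\tau(A)=\tr_hT|_{\mathfrak n}$ and $\tau(\pi_{\mathfrak l})=\tr_QT|_{\mathfrak l}$. Since $T$ is positive-definite, $\tau(P)$ is at least a fixed positive multiple of $\tr P$. Consequently, the set $\{P\in\mathcal P\,|\,\tau(P)=1\}$ is compact. Its invertible elements form~$\mathcal M_T$.

Given an intermediate subalgebra $\mathfrak k$, put
\begin{align*}
\sigma(\mathfrak k,T)=\sup\{\hat S(A)\,|\,A\in\mathcal P,~\im A=\mathfrak n,~\tau(A)=1\}.
\end{align*}
The functions $S$, $\hat S$ and $\tau$ are homogeneous of degree~1, so $\hat S(A)\le\sigma(\mathfrak k,T)\tau(A)$ whenever $\im A=\mathfrak n$. If $\lambda>0$ is such that $-B\le2\lambda T$ on~$\mathfrak m$, then $S\le\lambda\tau$ and $\hat S\le\lambda\tau$ by~\eqref{eq_S} and~\eqref{eq_hatS}. Also, $\hat S(\pi_{\mathfrak n})\ge0$ by~\eqref{eq_b_bound}. Thus $0\le\sigma(\mathfrak k,T)\le\lambda$.

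\begin{definition}[{\cite[Definition~2.4]{AP20}}]
An intermediate subalgebra $\mathfrak k$ is \emph{$T$-apical} if the supremum defining $\sigma(\mathfrak k,T)$ is attained and $\sigma(\mathfrak s,T)\le\sigma(\mathfrak k,T)$ for every maximal Lie subalgebra $\mathfrak s$ of $\mathfrak g$ containing~$\mathfrak h$.
\end{definition}

\section{The existence results}\label{sec_results}

We first state the two theorems and then prove them in turn.

\subsection{Global maxima and apical subalgebras}

\begin{theorem}\label{thm_main}
Assume that $\mathfrak k$ is $T$-apical and that $\mathfrak l=\mathfrak g\ominus\mathfrak k$ satisfies
\begin{align}\label{eq_cond}
4\sigma(\mathfrak k,T)\tr_QT|_{\mathfrak l}<-2\tr_QB|_{\mathfrak l}-\langle\mathfrak l\mathfrak l\mathfrak l\rangle.
\end{align}
Then $S$ attains its supremum over $\mathcal M_T$ at some $g\in\mathcal M_T$, and $\Ric g=cT$ with $c=S(g)>0$.
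\end{theorem}

The next result shows that there is a subalgebra on which to test~\eqref{eq_cond}. It is not used in the proof of Theorem~\ref{thm_main}.

\begin{theorem}\label{thm_apical}
If $\mathfrak g$ has an intermediate subalgebra, then it has a $T$-apical one.
\end{theorem}

\begin{remark}
These are Theorems~3.3 and~3.10 of~\cite{AP20}, without the Hypotheses~3.1 and~3.8 on the isotropy representation imposed there. That such hypotheses are unnecessary was first shown in~\cite{PZ21}. Our contribution is the proof.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_main}}

We begin with the monotonicity of~$S$.

\begin{lemma}\label{lem_mono}
If $P\in\mathcal P$ is invertible and $t\ge0$, then $S(P)\le S(P+tI)$.
\end{lemma}

\begin{proof}
The function $w(x)=\frac1x-\frac1{x+t}$ is non-negative and non-increasing on $(0,\infty)$. In the identity
\begin{align*}
\frac{xy}z=x+y-z+\frac{(x-z)(y-z)}z,
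\end{align*}
the last numerator does not change when $t$ is added to all three variables. Therefore,~\eqref{eq_S} yields
\begin{align*}
S(P+tI)-S(P)=t\bigg(\frac12\sum_ib_i-\frac14\sum_{i,j,k}[ijk]\bigg)+\frac14\sum_{i,j,k}[ijk]\,w(p_k)(p_i-p_k)(p_j-p_k).
\end{align*}
The first term is non-negative by~\eqref{eq_b_bound}. By the symmetry of $[ijk]$, the second is $\frac1{12}\sum_{i,j,k}[ijk]W(p_i,p_j,p_k)$, where
\begin{align*}
W(x,y,z)=w(x)(y-x)(z-x)+w(y)(x-y)(z-y)+w(z)(x-z)(y-z).
\end{align*}
The inequality $W\ge0$ is Schur's inequality with a monotone weight, and its usual proof is as follows. Since $W$ is symmetric, we may assume $x\le y\le z$. Then the third summand is non-negative, and the first two add up to $(y-x)\big(w(x)(z-x)-w(y)(z-y)\big)\ge0$.
\end{proof}

The next two lemmas are read off from~\eqref{eq_S}. The first is the formula for a canonical variation; cf.~\cite[Proposition~9.70]{AB87} and~\cite[Subsection~3.2]{AP20}. For the second, cf.~\cite[\S2]{WZ86} and~\cite[Section~2]{PZ21}.

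\begin{lemma}\label{lem_split}
Let $\mathfrak k$ be an intermediate subalgebra, and let $A\in\mathcal P$ have image~$\mathfrak n$. In the notation of~\eqref{eq_hatS},
\begin{align*}
S(A+t\pi_{\mathfrak l})=\hat S(A)+t\beta(\mathfrak k)-\frac{t^2}4\sum_{i\in J}\sum_{j,k\in J^c}\frac{[ijk]}{p_i},\qquad t>0.
\end{align*}
\end{lemma}

\begin{proof}
The eigenvalues of $A+t\pi_{\mathfrak l}$ are $p_i$ for $i\in J$ and $t$ for $i\in J^c$. Sort the triples in~\eqref{eq_S} by the number of their indices that lie in~$J$. Triples with exactly two contribute nothing because $[\mathfrak n,\mathfrak n]\subset\mathfrak k$. If $i\in J$ and $j,k\in J^c$, then the three positions of $i$ together contribute $-\frac14[ijk](2p_i+t^2/p_i)$. Triples with three indices in $J$ give the last term of~\eqref{eq_hatS}, and those with none give $-\frac t4\langle\mathfrak l\mathfrak l\mathfrak l\rangle$. Adding $\frac12\sum_{i\in J}b_ip_i-\frac t2\tr_QB|_{\mathfrak l}$, we obtain the formula.
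\end{proof}

\begin{lemma}\label{lem_subalg}
If $P\in\mathcal P$ and $S(P+tI)$ is bounded below for $t>0$, then $\mathfrak h\oplus\im P$ is a Lie subalgebra.
\end{lemma}

\begin{proof}
The space $\im P$ is $\Ad(H)$-invariant. So, if the claim fails, an eigenbasis of $P$ has indices with $p_i,p_j>0$, $p_k=0$ and $[ijk]>0$. Then~\eqref{eq_S} gives $S(P+tI)\le O(1)-[ijk]\frac{p_ip_j}{4t}\to-\infty$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $\sigma=\sigma(\mathfrak k,T)$ and $\mu=\sup_{\mathcal M_T}S$. By homogeneity, $S\le\mu\tau$ on~$\mathcal M$.

\emph{Step 1: $\mu>\sigma$.} As $\mathfrak k$ is $T$-apical, there is $A\in\mathcal P$ with $\im A=\mathfrak n$, $\tau(A)=1$ and $\hat S(A)=\sigma$. By Lemma~\ref{lem_split},
\begin{align*}
S(A+t\pi_{\mathfrak l})-\sigma\tau(A+t\pi_{\mathfrak l})=t\big(\beta(\mathfrak k)-\sigma\tr_QT|_{\mathfrak l}\big)+O(t^2).
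\end{align*}
Condition~\eqref{eq_cond} says that the coefficient of $t$ is positive. Taking $t$ small, we find $\mu>\sigma\ge0$.

\emph{Step 2: $\mu$ is attained.} Choose $P_\nu\in\mathcal M_T$ with $S(P_\nu)\to\mu$. Passing to a subsequence, we may assume $P_\nu\to P\in\mathcal P$ with $\tau(P)=1$. Lemma~\ref{lem_mono} gives $S(P_\nu)\le S(P_\nu+tI)$. For $t>0$, the functional $S$ is continuous at the invertible operator $P+tI$, whence
\begin{align}\label{eq_ray}
\mu\le S(P+tI),\qquad t>0.
\end{align}
Suppose $P$ is singular. By~\eqref{eq_ray} and Lemma~\ref{lem_subalg}, $\mathfrak h\oplus\im P$ is an intermediate subalgebra. Let $\mathfrak s$ be a maximal Lie subalgebra of $\mathfrak g$ containing it, and let $\pi=\pi_{\mathfrak s\ominus\mathfrak h}$. The operator $P+t\pi\in\mathcal P$ has image $\mathfrak s\ominus\mathfrak h$, and $P+tI=(P+t\pi)+t\pi_{\mathfrak g\ominus\mathfrak s}$. Apply Lemma~\ref{lem_split} to $\mathfrak s$ and discard the last term, which is non-positive. This shows that
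\begin{align*}
\mu\le S(P+tI)\le\hat S(P+t\pi)+t\beta(\mathfrak s)\le\sigma(\mathfrak s,T)\big(1+t\tau(\pi)\big)+t\beta(\mathfrak s).
\end{align*}
Letting $t\to0$ and using that $\mathfrak k$ is $T$-apical, we obtain $\mu\le\sigma(\mathfrak s,T)\le\sigma$, contrary to Step~1. Hence $P$ is invertible and corresponds to a metric $g\in\mathcal M_T$. By continuity, $S(g)=\mu$.

\emph{Step 3: $\Ric g=\mu T$.} This is the variational argument of~\cite{AP16}. By~\cite[Theorem~1.174(e)]{AB87}, the derivative of the scalar curvature at $g$ in the direction of a symmetric tensor field $v$ is $\Delta\tr_gv+\delta\delta v-\langle\Ric g,v\rangle_g$. If $v$ is $G$-invariant, the first two terms are constant functions with zero integral over~$M$, so they vanish. The derivative of $\tr_gT$ in the same direction is $-\langle T,v\rangle_g$. Since $g$ maximises $S-\mu\tau$ on~$\mathcal M$, we conclude that $\langle\Ric g-\mu T,v\rangle_g=0$ for every invariant~$v$. The choice $v=\Ric g-\mu T$ gives~\eqref{eq_PRC} with $c=\mu>0$.
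\end{proof}

\subsection{Proof of Theorem~\ref{thm_apical}}

Suppose $A\in\mathcal P$ is such that $\mathfrak h\oplus\im A$ is an intermediate subalgebra. Lemma~\ref{lem_split}, applied to $A+t\pi_{\im A}$, shows that $S(A+tI)\to\hat S(A)$ as $t\to0$. By Lemma~\ref{lem_mono}, $S(A+tI)$ is non-decreasing in~$t$. Thus
\begin{align}\label{eq_inf}
\hat S(A)=\inf_{t>0}S(A+tI).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm_apical}]
Let $\alpha\in[0,\lambda]$ be the supremum of $\sigma(\mathfrak s,T)$ over all intermediate~$\mathfrak s$. Choose $A_\nu\in\mathcal P$ such that $\mathfrak h\oplus\im A_\nu$ is an intermediate subalgebra, $\tau(A_\nu)=1$ and $\hat S(A_\nu)\to\alpha$. We may assume $A_\nu\to P\in\mathcal P$. Then $\tau(P)=1$, and $P$ is singular because every $A_\nu$ is. Passing to the limit in $\hat S(A_\nu)\le S(A_\nu+tI)$, we get $\alpha\le S(P+tI)$ for all $t>0$. By Lemma~\ref{lem_subalg}, $\mathfrak k=\mathfrak h\oplus\im P$ is an intermediate subalgebra, and~\eqref{eq_inf} yields
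\begin{align*}
\alpha\le\hat S(P)\le\sigma(\mathfrak k,T)\le\alpha.
\end{align*}
Equality holds throughout, so $\mathfrak k$ is $T$-apical.
\end{proof}

\begin{remark}
For connected $G$ and $H$, the same arguments give the main theorem of~\cite{PZ21}. There, $\mathfrak k$ has the least dimension among the intermediate subalgebras with $\sigma(\mathfrak k,T)=\alpha$. Condition~\eqref{eq_cond} is replaced by the existence of an invariant metric on the base $G/K$ whose scalar curvature exceeds $\alpha$ times the trace of $T|_{\mathfrak l}$. Here $K$ is the connected subgroup with Lie algebra~$\mathfrak k$.

Taking $\im A_\nu=\mathfrak n$ for all $\nu$ in the last proof, we obtain a $T$-apical subalgebra of $\mathfrak k$ on which $\sigma$ equals~$\alpha$. By minimality, it is $\mathfrak k$ itself. Next, let $C\in\mathcal P$ be the inverse of the base metric, extended by zero on~$\mathfrak n$, with eigenvalues $q_j$ on~$\mathfrak l$. Its eigenspaces in $\mathfrak l$ are $\ad\mathfrak k$-invariant, so $[ijk]=0$ for $i\in J$ and $j,k\in J^c$ unless $q_j=q_k$. The computation in Lemma~\ref{lem_split} then gives
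\begin{align*}
S(A+tC)=\hat S(A)+t\bigg(\frac12\sum_{i\in J^c}b_iq_i-\frac14\sum_{i,j,k\in J^c}[ijk]\frac{q_iq_j}{q_k}\bigg)+O(t^2).
\end{align*}
The coefficient of $t$ is the scalar curvature of the base. Thus Step~1 goes through with $C$ in place of~$\pi_{\mathfrak l}$, and Steps~2 and~3 are unchanged.
\end{remark}

\end{document}
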